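\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\Sp}{\mathbb S}
\newcommand{\bM}{\mathbf M}
\newcommand{\cO}{\mathcal O}
\newcommand{\cU}{\mathcal U}
\newcommand{\cP}{\mathcal P}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cD}{\mathcal D}
\newcommand{\cR}{\mathcal R}
\DeclareMathOperator{\diag}{diag}

\title{KAM stability of the figure eight in the spatial three-body problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Kapela and Sim\'o proved that the figure eight orbit is KAM stable in the planar
three-body problem with equal masses, on the level of zero angular momentum and
fixed energy. We remove these restrictions. For all masses close to equal,
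invariant tori fill most of a neighbourhood of the Eight in the spatial problem,
uniformly on all nearby levels of energy and angular momentum. In particular the
quasi-periodic solutions have density one at the Eight in the full phase space.
The additional degree of freedom behaves as a slow Euler top. We show that this
top is not spherical by proving, without numerical computation, that two of its
moments of inertia have opposite signs.
\end{abstract}

\maketitle

\section{Introduction}

Near a totally elliptic periodic orbit, KAM theory shows that most solutions are
quasi-periodic, provided that there are no resonances of low order and the
torsion is invertible. For a system invariant under $SO(3)$ these conditions are
checked after reduction, on one level of the angular momentum. If that level is
not zero, they persist on the nearby levels. The zero level is different: the
neighbouring reduced systems have one more degree of freedom, and its frequency
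tends to zero with the angular momentum.

This is the situation of the figure eight solution of the three-body problem,
found by Moore \cite{Moore} and proved to exist by Chenciner and Montgomery
\cite{CM}. Its stability was observed numerically by Sim\'o \cite{Sim}. Linear
stability in the plane was established in \cite{KS07,Rob}. Kapela and Sim\'o
\cite{KS} then verified, with computer assistance, the KAM conditions for the
planar problem at zero angular momentum and fixed energy. They also treated two
planar rotating Eights. To our knowledge this is the strongest nonlinear
stability theorem available for the Eight. It concerns planar motions, which
form a null set in the spatial problem. In space, families of relative periodic
orbits issuing from the Eight have been studied \cite{CFM,CGHLM}, and their
stability has been explored numerically \cite{Nau}.

Our goal is a stability theorem in the full phase space. After fixing the centre
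of mass this space has dimension 12. Let $H$ be the energy and $\bM$ the angular
momentum. For a periodic solution $\gamma$ let $\cO=SO(3)\gamma(\R)$ be the union
of its rotated copies, and let $\cU_r$ be the $r$-neighbourhood of $\cO$. We give
each level $\Sigma(h,\mu)=\{H=h,\ \bM=\mu\}$ its Liouville measure. For $\mu\ne0$
the reduced system has four degrees of freedom. A \emph{KAM torus} will be an
analytically immersed invariant $5$-torus in $\Sigma(h,\mu)$, with linear flow,
which lies over a Diophantine $4$-torus of the reduced system.

We call $\gamma$ \emph{KAM stable in space} if there is a constant $C$ with the
following property. For every $\eta>0$ there is $r_0>0$ such that, for every
$r<r_0$ and every level $\Sigma(h,\mu)$ with $\mu\neq0$ that meets $\cU_{r/2}$,
the KAM tori contained in $\cU_{Cr}$ cover $\Sigma(h,\mu)\cap\cU_r$ up to a set
of relative measure at most $\eta$. Note that $|\mu|$ may be arbitrarily small
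compared with $r$.

\begin{theorem}\label{main}
The Eight is KAM stable in space. For all masses in a neighbourhood of $(1,1,1)$
it continues to a planar periodic solution with zero angular momentum, and this
solution is also KAM stable in space.
\end{theorem}

\begin{corollary}\label{dens}
For these masses, every point of the orbit is a Lebesgue density point, in the
$12$-dimensional phase space, of the set of quasi-periodic solutions.
\end{corollary}

The proof has two parts. The first is a criterion for a class of planar periodic
orbits (Theorem \ref{crit}). Seen from a frame attached to the orbit, a small
angular momentum moves like that of a free rigid body, and KAM stability passes
from the plane to space if this body is not spherical. The second part verifies
this condition for the Eight (Theorem \ref{drift}) by a Sturm comparison that
uses only the symmetries and the shape of the curve. The only computer assisted
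inputs are the published facts (E1) and (E2) below.

The rigid body description of the drift near zero momentum is known for relative
equilibria; see Patrick \cite{Pat} and Montaldi \cite{Mon}, and Wulff \cite{Wul}
for the persistence of relative periodic orbits. The use of an averaged system
to remove a proper degeneracy goes back to Arnold \cite{Arn}. The idea of
applying KAM theory again around a KAM torus appears in \cite{MG}.

We do not decide whether the Eight is Lyapunov stable modulo rotations. In these
dimensions the tori do not confine the remaining orbits. The neighbourhoods in
Theorem \ref{main} are not explicit.

Section \ref{sec:problem} describes the problem and states the criterion, which
is proved in Section \ref{sec:method}. Section \ref{sec:results} applies it to
the Eight.

\section{The problem of the stability of the Eight in space}\label{sec:problem}

\subsection{Mirror periodic orbits}
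Put $R=\diag(-1,1,-1)$ and $S=\diag(-1,-1,1)$. We call a solution $\gamma$
\emph{mirror periodic} if it is free of collisions, lies in the $xy$-plane, has
zero angular momentum and satisfies
\[
\gamma(t+T/2)=R\gamma(t).
\]
It is then $T$-periodic. Let $h_0<0$ be its energy. Let $\cP$ be the
four-dimensional Poincar\'e map over the period $T$ of the planar problem,
reduced by rotations, on the level $H=h_0$, $\bM=0$.

We use the following two facts about the Eight, for unit masses.

\begin{itemize}
\item[(E1)] (\cite{CM}; \cite[Theorems 3.1 and 3.2]{KZ}.) The positions are
$q_j(t)=q(t+(3-j)T/3)$, where the $T$-periodic curve $q=(x,y)$ satisfies
\[
q(t+T/2)=(-x(t),y(t)),\qquad q(T/2-t)=(x(t),-y(t)).
\]
The curve is a figure eight, that is, its only double point is
$q(0)=q(T/2)=0$. The angular momentum is zero.
\item[(E2)] (\cite[Section 5.2]{KS}.) The eigenvalues of $\cP$ are, within
$10^{-7}$,
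\[
0.9985999\pm0.0528968\,i,\qquad -0.2975967\pm0.9546917\,i.
\]
The determinant of the torsion matrix of its cubic Birkhoff normal form lies in
$[-15.373,-15.372]$.
\end{itemize}

As in \cite{KS}, the Eight means the orbit enclosed in these computer assisted
works. Its identity with the minimiser of \cite{CM}, proved in the recent
preprint \cite{Sta}, is not needed. By (E1) the Eight is mirror periodic.

\subsection{Vertical variations}
Let $\gamma$ be mirror periodic, with masses $m_i$ and mutual distances
$r_{ij}(t)$. Variations normal to the plane solve
\begin{equation}\label{vve}
\ddot\zeta_i=-\sum_{j\neq i}m_jw_{ij}(t)(\zeta_i-\zeta_j),\qquad
w_{ij}=r_{ij}^{-3},\qquad \sum m_i\zeta_i=0 .
\end{equation}
The solutions form a four-dimensional space with the symplectic form
$[\zeta,\zeta']=\sum m_i(\zeta_i\dot\zeta_i'-\dot\zeta_i\zeta_i')$. The
coordinates $X=(x_1,x_2,x_3)$ and $Y=(y_1,y_2,y_3)$ of the bodies are solutions.
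They are independent, because a periodic solution without collisions is not
rectilinear. They span a Lagrangian plane, because $[X,Y]=M_3=0$.

The variation $\beta_1Y-\beta_2X$ is the infinitesimal rotation with vector
$(\beta_1,\beta_2,0)$. A solution $\zeta$ carries the horizontal angular momentum
$\delta M=([Y,\zeta],[\zeta,X])$. This is constant, so
\begin{equation}\label{theta}
\zeta(t+T)-\zeta(t)=\beta_1Y(t)-\beta_2X(t),\qquad \beta=\Theta\,\delta M,
\end{equation}
for a $2\times2$ matrix $\Theta$. We call $\Theta$ the \emph{drift matrix}. It
gives the rotation of the orbit per period caused by a small horizontal angular
momentum.

\begin{theorem}\label{crit}
A mirror periodic solution of the three-body problem is KAM stable in space if
\begin{itemize}
\item[(H1)] the eigenvalues of $\cP$ are $\exp(\pm2\pi i\alpha_1)$ and
$\exp(\pm2\pi i\alpha_2)$, with $\alpha\in\R^2$ and $k\cdot\alpha\notin\Z$ for
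all $k\in\Z^2$ such that $0<|k_1|+|k_2|\le4$;
\item[(H2)] the torsion matrix of $\cP$ is invertible;
\item[(H3)] $\Theta$ is not a multiple of the identity.
\end{itemize}
\end{theorem}

Conditions (H1) and (H2) are those checked by the algorithm of \cite{KS}. The
new condition (H3) involves only the linear equation \eqref{vve}.

\section{Preliminaries and the method}\label{sec:method}

In this section $\gamma$ satisfies the hypotheses of Theorem \ref{crit}. After
recalling the KAM theorem we proceed in four steps:
\begin{enumerate}
\item construction of symplectic coordinates around $\cO$;
\item computation of a Birkhoff normal form that includes the angular momentum;
\item verification of the non-degeneracy condition;
\item a measure estimate that is uniform as the angular momentum tends to zero.
\end{enumerate}

\subsection{The KAM theorem}
For a cube $Q\subset\R^n$ of side $\rho$ we write $Q_\rho$ for its complex
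$\rho$-neighbourhood. We need the classical theorem for Hamiltonians that are
periodic in the time $\theta$, in a form that is invariant under scaling.

\begin{lemma}\label{kam}
Given $n$, $C_0$ and $s>0$, there is $C$ with the following property. Let
$\rho\le1$ and $0<\kappa<1/C$. Let $K=K_0(I)+f(\theta,\varphi,I)$ be real
analytic for $I\in Q_\rho$, $(\theta,\varphi)\in\T^{n+1}$ with
$|\mathrm{Im}(\theta,\varphi)|<s$, and assume that on this domain
\[
|K_0'|,\ \|K_0''\|,\ \|(K_0'')^{-1}\|\le C_0,\qquad |f|\le\kappa^4\rho^2 .
\]
Then $\T^{n+1}\times Q$ is covered, up to relative measure $C\kappa$, by analytic
invariant tori
\[
\varphi=\psi+U(\theta,\psi),\qquad I=I_*+V(\theta,\psi),\qquad
d\psi/d\theta=\omega .
\]
Here $I_*\in Q$, the bounds $|U|\le C\kappa$ and $|V|\le C\kappa\rho$ hold in the
strip of width $s/3$, and
$|k_0+k\cdot\omega|\ge C^{-1}\kappa\rho\,|(k_0,k)|^{-n-1}$ for all integer
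vectors $(k_0,k)\ne0$.
\end{lemma}

\begin{proof}
The same statement for autonomous Hamiltonians is given by Theorems A and B of
\cite{Pos} and the deduction that follows them, with Diophantine constant
$\kappa\rho$ and action radius $\kappa^2\rho$. The dependence of the measure
estimate on the data is made explicit in \cite{BC}.

Let $p_0$ be conjugate to $\theta$. Apply the autonomous statement to
$\exp(p_0+K)$ on a cube of side $\rho$ over $Q$, centred at a point where
$p_0+K_0=0$. The Hessian of $\exp(p_0+K_0)$ is bounded, and its determinant is
$\exp((n+1)(p_0+K_0))\det K_0''$. On each torus obtained, $p_0+K$ is constant.
So the torus is invariant under the flow of $p_0+K$, with proportional
frequencies, and $\theta$ can be used as one of its linearising angles. It
remains to forget $p_0$.
\end{proof}

\subsection{Coordinates around the orbit}
We write points of $T^*SO(3)$ as $(g,L)\in SO(3)\times\R^3$, so that $gL$ is the
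momentum of the left action. For $z\in\R^4$ let $(\varphi_j,I_j)$ be symplectic
polar coordinates, with $I_j=(z_j^2+z_{j+2}^2)/2$. We give $z$ weight one and $L$
weight two.

\begin{lemma}\label{coord}
There is an analytic, $SO(3)$-equivariant, symplectic local diffeomorphism $\Psi$
from a neighbourhood of $\{L=0,\,p_0=0,\,z=0\}$ in
\[
T^*SO(3)\times T^*\T\times\R^4\ni(g,L,\theta,p_0,z)
\]
onto a neighbourhood of $\cO$, with $\Psi(g,0,\theta,0,0)=g\gamma(T\theta/2\pi)$
and $\bM=gL$. The reflection in the $xy$-plane becomes
$(g,L)\mapsto(SgS,SL)$. The level $H=h_0$ is a graph $p_0=-K(\theta,z,L)$, where
$K=\alpha\cdot I+(\text{terms of weight}\ge3)$ for a suitable choice of $\alpha$
in (H1), and
\begin{equation}\label{sym}
K(\theta+\pi,z,RL)=K(\theta,z,SL)=K(\theta,z,L).
\end{equation}
\end{lemma}

\begin{proof}
The group $SO(3)$ acts freely along $\gamma$, since $\gamma$ is not rectilinear.
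Also $\gamma$ is not a relative equilibrium, since $\bM=0$. Let $N$ be the
quotient of $SO(3)\times\T$ by $(g,\theta)\sim(gR,\theta+\pi)$. Then
$(g,\theta)\mapsto g\gamma(T\theta/2\pi)$ is an immersion of $N$, and a finite
covering of $\cO$. It is isotropic, because $H$ and $\bM$ are constant on $\cO$
and their Hamiltonian vector fields span $T\cO$. Since $S\gamma=-\gamma$, it is
$O(3)$-equivariant if $-\mathrm{Id}$ acts on $N$ by $g\mapsto gS$.

The symplectic normal bundle is $(\ker dH\cap\ker d\bM)/T\cO$. Vertical
variations with $\delta M=0$ are rotations. Hence along $\gamma$ this bundle is
the transversal bundle of the reduced planar problem, and the reflection in the
plane acts trivially on it. The linearised flow over half a period, followed by
$R$, is a square root of $D\cP$. By (H1) it has distinct non-real eigenvalues of
modulus one. So there is an analytic symplectic Floquet frame $e(\theta)$, with
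$e(\theta+\pi)=Re(\theta)$, in which the linearised flow has Hamiltonian
$\alpha\cdot I$. The frame $ge(\theta)$ trivialises the normal bundle over $N$
equivariantly.

By the equivariant isotropic embedding theorem \cite{Wei,Mar}, a neighbourhood of
a compact isotropic manifold, invariant under a compact group, is determined up
to equivariant symplectomorphism by the manifold and its symplectic normal
bundle. The proof is Moser's deformation argument. It gives an analytic map when
one starts from the affine tubular map defined by the invariant Hermitian
structure of the phase space. We obtain an $O(3)$-equivariant map defined near
the zero section of $T^*N\times\R^4$, and $\Psi$ is its lift.

The momentum maps $\bM$ and $gL$ agree, as both vanish on the zero section. There
$\partial H/\partial p_0=2\pi/T$, so the energy level is a graph. The
identification defining $N$ and the action of $-\mathrm{Id}$ give \eqref{sym}.
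The curves of the zero section with $g$ constant are trajectories. Therefore
$K$, $\partial_zK$ and $\partial_LK$ vanish at $z=0$, $L=0$. The quadratic part
of $K(\theta,z,0)$ is $\alpha\cdot I$ by the choice of the frame.
\end{proof}

On the level $H=h_0$, with $\theta$ as time, $z$ follows Hamilton's equations for
$K$. Moreover $L'=L\times\partial_LK$, and $g^{-1}g'$ is the infinitesimal
rotation with vector $\partial_LK$. The spheres $\Sp_\epsilon=\{|L|=\epsilon\}$
are invariant.

\subsection{The Birkhoff normal form}

\begin{lemma}\label{nf}
The coordinates of Lemma \ref{coord} can be chosen so that
\begin{equation}\label{K}
K=\alpha\cdot I+\tfrac12I\cdot DI+\tfrac12L\cdot\Lambda L+G(I,L)+f(\theta,z,L),
\end{equation}
where $G$ is a polynomial, $G=O(|L|^3+|I||L|^2)$ and $f=O((|z|+|L|)^5)$. The
matrix $D$ is invertible. The matrix $\Lambda$ is diagonal, and
$\Lambda_1\ne\Lambda_2$.
\end{lemma}

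\begin{proof}
The Poisson bracket of terms of weights $a$ and $b$ has weight $a+b-2$. Let
$\chi(\theta,z,L)$ have weight $a\ge3$. Its time-one flow fixes the zero section
pointwise. It changes the part of $p_0+K$ of weight $a$ by
$\pm(\partial_\theta\chi+\{\chi,\alpha\cdot I\})$, and otherwise affects only
higher weights.

Put $w_j=z_j+iz_{j+2}$. The operator just written multiplies
$e^{i\nu\theta}w^k\bar w^lL^n$ by $i(\nu\pm\alpha\cdot(k-l))$. If
$|k|+|l|\le4$, this factor is bounded away from zero by (H1), unless $k=l$ and
$\nu=0$. Taking $a=3,\dots,8$ in turn, we remove all terms of ordinary degree at
most four in $(z,L)$, except those that depend only on $I$ and $L$. The operator
commutes with the symmetries \eqref{sym}, so these are preserved.

The polynomial that remains is invariant under $L\mapsto RL$ and $L\mapsto SL$.
Hence it has no terms linear in $L$, and its part quadratic in $L$ is diagonal.
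This gives \eqref{K}.

The planar problem is the part of the fixed set of the reflection on which $g$ is
a rotation about the vertical axis and $L_1=L_2=0$. So the period map of
$K(\theta,z,0)$ is conjugate to $\cP$, and $D$ is invertible by (H2). The
vertical variations are the first two components of $\delta g$ and $\delta L$.
They satisfy $\delta L'=0$ and $\delta g'=\Lambda\,\delta L$. Comparing with
\eqref{theta}, we get $\Theta=2\pi\diag(\Lambda_1,\Lambda_2)$. Thus
$\Lambda_1\neq\Lambda_2$ by (H3).
\end{proof}

\subsection{The non-degeneracy condition}
The term $\frac12L\cdot\Lambda L$ is the Hamiltonian of an Euler top, possibly
with an indefinite inertia tensor. It supplies the missing torsion.

\begin{lemma}\label{top}
Let $D$, $\Lambda$ and $G$ be as in Lemma \ref{nf}; the choice $G=0$ is also
allowed. Given $\eta,s>0$, there is $\delta>0$ with the following property. Let
$0<\rho\le\epsilon\le\delta$, let $Q\subset\{|I|\le\delta\}$ be a square of side
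$\rho$, and let $|\omega|\le|\alpha|+1$. Consider the Hamiltonian
\[
\omega\cdot I+\tfrac12I\cdot DI+\tfrac12L\cdot\Lambda L+G(I,L)
+f(\theta,\varphi,I,L),
\]
where $f$ is real analytic and $|f|\le\delta\rho^2$ for $I\in Q_\rho$, complex
$|L|<2\epsilon$ and $|\mathrm{Im}(\theta,\varphi)|<s$. Then Diophantine invariant
$4$-tori, on which $I\in Q_\rho$, cover $\T^3\times Q\times\Sp_\epsilon$ up to
relative measure $\eta$.
\end{lemma}

\begin{proof}
Write $L=\epsilon\ell$. Then
$\frac12L\cdot\Lambda L+G=\epsilon^2F(\ell;\epsilon,I)$, where $F$ is a
polynomial in all its arguments and
$F(\ell;0,0)=F_0(\ell)=\frac12\ell\cdot\Lambda\ell$.

Outside its critical levels, $F_0$ foliates the unit sphere by closed curves,
which fill finitely many annuli. On each annulus $F_0=E(j)$, where $j$ is an
action variable. We claim that the analytic function $E''$ is not identically
zero. If $\Lambda$ has exactly two distinct eigenvalues, $j$ can be taken as the
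component of $\ell$ along the axis of symmetry, and $E''$ is a non-zero constant.
If it has three, each annulus is bounded by separatrices of the intermediate
axis. The frequency $E'$ is non-zero and tends to zero at these separatrices, so
it is not constant. We can therefore choose finitely many compact subannuli on
which $E''\ne0$, and which miss at most a fraction $\eta/4$ of the sphere.

For $\delta$ small, $F(\cdot\,;\epsilon,I)$ has action-angle variables near these
subannuli. They are analytic in $(\epsilon,I)$ and extend to a fixed complex
neighbourhood. Write $F=E(j;\epsilon,I)$. The symplectic form of $\Sp_\epsilon$
is $\epsilon$ times that of the unit sphere, so the action on $\Sp_\epsilon$ is
$J=\epsilon j$ and the generating function carries a factor $\epsilon$. Since
this function depends on $I$, the change is made symplectic by a shift of
$\varphi$ of size $O(\epsilon)$. The integrable part becomes
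\[
K_0(I,J)=\omega\cdot I+\tfrac12I\cdot DI+\epsilon^2E(J/\epsilon;\epsilon,I),
\qquad
K_0''=\begin{pmatrix}D&0\\0&E''(j)\end{pmatrix}+O(\delta).
\]
Thus $K_0'$, $K_0''$ and $(K_0'')^{-1}$ are bounded independently of $\epsilon$,
$\rho$ and $Q$.

Divide the domain of $(I,J)$ into cubes of side $c\rho$, where $c$ is small and
depends only on the subannuli. Since $\rho\le\epsilon$, the Hamiltonian is
analytic on their complex $c\rho$-neighbourhoods, for angles in a fixed strip.
Lemma \ref{kam} applies to each cube with $\kappa=(\delta/c^2)^{1/4}$. It gives
the result when $\delta$ is small enough.
\end{proof}

\subsection{Uniformity in the angular momentum}
When $|L|$ is very small, the remainder $f$ in \eqref{K} is larger than the
energy of the top, and Lemma \ref{top} cannot be applied directly. In that range
we apply it around each invariant torus of the planar problem.

\begin{proposition}\label{unif}
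Let $K$ be as in Lemma \ref{nf}. For every $\eta>0$ there is $r_0>0$ such that,
whenever $0<\epsilon\le r\le r_0$, the Diophantine invariant $4$-tori contained
in $\{|z|\le2r\}$ cover $\T\times\{|z|\le r\}\times\Sp_\epsilon$ up to relative
measure $\eta$.
\end{proposition}

\begin{proof}
It suffices to obtain an absolute constant times $\eta$, for $\eta$ small. We may
therefore restrict $I$ to
\[
\cD=\{I_1,I_2\ge\eta r^2,\ I_1+I_2\le r^2/2\}.
\]
Constants in $O(\cdot)$ may depend on $\eta$, but not on $r$ or $\epsilon$.

\smallskip
\emph{Case 1: $\epsilon\ge r^{9/4}$.} Cover $\cD$ by a grid of squares of side
$\rho=r^{9/4}$. The polar coordinates are analytic on their complex
neighbourhoods, and there $f=O(r^5)=O(r^{1/2})\rho^2$. Lemma \ref{top} applies to
each square.

\smallskip
\emph{Case 2: $\epsilon<r^{9/4}$.} Consider complex $I$ within $\eta r^2/2$ of
$\cD$, complex $|L|\le r^2$, and angles in a fixed strip. There $G+f=O(r^5)$.
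By Cauchy's estimates, on the domain of half this width,
\begin{equation}\label{cauchy}
\partial^2_{(I,L)}K=\diag(D,\Lambda)+O(r),\qquad \partial_LK|_{L=0}=O(r^3).
\end{equation}

The planar Hamiltonian $K(\theta,z,0)$ has period $\pi$ in $\theta$. Apply Lemma
\ref{kam} to it, with time $2\theta$, on squares of side $\eta r^2/20$ and with
$\kappa$ a constant multiple of $r^{1/4}$. We obtain a union $\mathcal A$ of
invariant $3$-tori which covers $\T^3\times\cD$ up to measure $o(r^4)$. For each
torus, $U$ and $V$ have period $\pi$ in $\theta$, and $U=O(r^{1/4})$. Its
frequency $(1,\omega)$ is Diophantine with a constant of order $r^{9/4}$, and
$\omega$ is close to $\alpha$.

Fix one of these tori. Its lift $p_0=-K$ to the extended phase space is
Lagrangian, since it is quasi-periodic and the symplectic form is exact. Hence
\[
\varphi=\psi+U(\theta,\psi),\qquad
I=I_*+V(\theta,\psi)+(1+\partial_\psi U)^{-T}y,
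\]
together with a shift of $p_0$ that is affine in $y$, is a symplectic change of
variables. It leaves $L$ unchanged and takes the torus to $y=0$. By
\eqref{cauchy} and Taylor's formula, the new Hamiltonian is
\begin{equation}\label{kolm}
\omega\cdot y+\Omega(\theta,\psi)\cdot L+\tfrac12y\cdot Dy
+\tfrac12L\cdot\Lambda L+O\big(r^{1/4}(|y|^2+|L|^2)\big).
\end{equation}
This holds for complex $|y|,|L|\le10\epsilon$ and angles in a fixed smaller
strip. Here $\Omega=O(r^3)$ is the value of $\partial_LK$ on the torus.

The symmetry $S$ in \eqref{sym} gives $\Omega_1=\Omega_2=0$. The symmetry $R$
gives $\Omega_3(\theta+\pi,\psi)=-\Omega_3(\theta,\psi)$, so $\Omega_3$ has mean
zero. The equation
\[
(\partial_\theta+\omega\cdot\partial_\psi)\chi=\Omega_3
\]
therefore has a solution $\chi=O(r^{3/4})$ in a smaller strip. The time-one flow
of $\pm\chi L_3$, with the appropriate sign, replaces $(p_0,y)$ by
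$(p_0,y)-L_3\nabla\chi$ and rotates $L$ by the angle $\pm\chi$ about the vertical
axis. It removes $\Omega\cdot L$ from \eqref{kolm} and preserves the form of the
other terms.

We can now apply Lemma \ref{top}, with $G=0$ and $\rho=\epsilon$, to the sixteen
squares that make up $\max|y_j|\le2\epsilon$. The perturbation is
$O(r^{1/4})\rho^2$, so the lemma applies for $r$ small, uniformly in $\epsilon$
and in the torus.

It remains to add up these local estimates. Let $\sigma(\theta,\varphi,I)$ be the
fraction of $\Sp_\epsilon$ not covered by the tori in the statement. Let
$\bar\sigma$ be the mean of $\sigma$ over the disc of radius $\epsilon$ in the
variable $I$. The changes above preserve volume. They take the discs centred on
the chosen torus, multiplied by $\Sp_\epsilon$, into $\max|y_j|\le2\epsilon$.
Hence the mean of $\bar\sigma$ over that torus, with respect to
$d\theta\,d\psi$, is at most $6\eta$.

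Lebesgue measure on $\mathcal A$ is invariant under the planar flow, and each
torus is uniquely ergodic. So the ergodic components of this measure are the
measures $d\theta\,d\psi$ on the tori, and
$\int_{\mathcal A}\bar\sigma\le6\eta|\mathcal A|$. Since $0\le\sigma\le1$,
\[
\int_{\T^3\times\cD}\sigma\le\int_{\T^3\times\cD}\bar\sigma+O(\epsilon r^2)
\le6\eta|\mathcal A|+o(r^4).
\]
Finally $|\mathcal A|$ is at most an absolute constant times $r^4$.
\end{proof}

\subsection{Proof of Theorem \ref{crit}}
Near $\cO$ a level $\Sigma(h,\mu)$ is parametrised by $(g,\theta,z)$, with
$L=g^{-1}\mu$. Its Liouville measure has a density with respect to
$dg\,d\theta\,dz$ that is bounded above and below. The distance to $\cO$ is
comparable to $|z|+|\mu|+|h-h_0|$.

Suppose that the level meets $\cU_{r/2}$. Starting from such a point, we may move
$z$ by $cr$ and $(g,\theta)$ by $c$ without leaving $\cU_r$, for a fixed small
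$c$. So $\Sigma(h,\mu)\cap\cU_r$ has measure at least a constant times $r^4$. It
is enough to show that the part not covered has measure $o(r^4)$, uniformly in
the level.

The Kepler scaling $(q,p)\mapsto(\lambda q,\lambda^{-1/2}p)$, with
$\lambda=1+O(r)$, takes the level to one of energy $h_0$. It maps KAM tori to KAM
tori and moves points by $O(r)$. We may thus assume $h=h_0$. The map
$g\mapsto g^{-1}\mu$ takes Haar measure to normalised area on $\Sp_{|\mu|}$.
Proposition \ref{unif}, with $r$ replaced by a constant multiple of $r$, then
gives the required estimate for the preimages of its $4$-tori. These preimages
lie in $\cU_{Cr}$, with $C$ independent of $\eta$.

On each $4$-torus constructed above, $L$ avoids the poles of the sphere. Its
preimage is therefore a trivial circle bundle, whose fibre is the angle of
rotation about $\mu$. The derivatives of this angle and of the physical time with
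respect to $\theta$ are analytic functions on a Diophantine torus. Solving the
two cohomological equations makes the physical flow linear on the $5$-torus.
\qed

\section{Results}\label{sec:results}

\subsection{The drift of the figure eight orbit}

\begin{theorem}\label{drift}
For every solution with unit masses that satisfies (E1),
\[
\Theta=\diag(A,B)\qquad\text{with}\qquad A<0<B .
\]
\end{theorem}

Thus a small angular momentum along the axis through the two tips makes the Eight
turn about that axis in the \emph{opposite} sense. About the other axis of its
plane it turns in the usual sense. In particular the only $T$-periodic vertical
variations are rotations. A non-degeneracy of this kind was checked numerically
in \cite{CFM}.

We work on $[0,\tau]$, where $\tau=T/12$. If $x(t)=0$ for some
$t\in(0,3\tau]$, or $y(t)=0$ for some $t\in(0,3\tau)$, then the symmetries
produce a second double point. Reversing the axes if necessary, we may assume
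that $x>0$ and $y>0$ on these intervals. By (E1),
\[
q_1(t)=(-x,y)(2\tau+t),\qquad q_2(t)=(x,-y)(2\tau-t),\qquad q_3(t)=(x,y)(t).
\]
Hence on $(0,\tau]$
\begin{equation}\label{signs}
x_1<0<x_3,\qquad y_2<0<y_3,\qquad y_1\ge0 .
\end{equation}
It follows that $x_3y_1-x_1y_3>0$, so $X(t)$ and $Y(t)$ are independent for
$0<t\le\tau$.

On the plane $\zeta_1+\zeta_2+\zeta_3=0$ we use the coordinates
$d=\zeta_3-\zeta_2$ and $e=\frac32\zeta_1$. Let $\Pi_0$ exchange the indices $1$
and $2$, and let $\Pi_1$ exchange $2$ and $3$. Their eigenlines for the
eigenvalues $\pm1$ are
\[
V_0^+=\{e=-\tfrac12d\},\quad V_0^-=\{e=\tfrac32d\},\quad
V_1^+=\{d=0\},\quad V_1^-=\{e=0\}.
\]
The involutions
\[
(\cR_0\zeta)(t)=\Pi_0\zeta(-t),\qquad(\cR_1\zeta)(t)=\Pi_1\zeta(2\tau-t)
\]
act on the solutions of \eqref{vve}. The eigenspaces of each are two
complementary Lagrangian planes, and $(\cR_0\cR_1)^6$ is the shift by $T$. By
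(E1),
\[
\cR_0X=-X,\qquad\cR_0Y=-Y,\qquad\cR_1X=X,\qquad\cR_1Y=-Y.
\]
Each of $X(0)$ and $Y(0)$ spans $V_0^-$, while $X(\tau)$ spans $V_1^+$ and
$Y(\tau)$ spans $V_1^-$. If a solution is even or odd under $\cR_0$, then
$\zeta\cdot\dot\zeta=0$ at $t=0$. The same holds for $\cR_1$ at $t=\tau$.

Equation \eqref{vve} is the Euler--Lagrange equation of
\begin{align*}
\cQ(\zeta)&=\int_0^\tau\Big(|\dot\zeta|^2-\sum_{i<j}w_{ij}(\zeta_i-\zeta_j)^2\Big)dt\\
&=\int_0^\tau\Big(\tfrac12\dot d^2+\tfrac23\dot e^2-w_{23}d^2
-w_{13}(e-\tfrac12d)^2-w_{12}(e+\tfrac12d)^2\Big)dt .
\end{align*}
For a solution, $\cQ(\zeta)=\zeta\cdot\dot\zeta\,|_0^\tau$. In particular
$\cQ(X)=\cQ(Y)=0$. The next lemma is Jacobi's classical criterion.

\begin{lemma}\label{jacobi}
Let two solutions have zero bracket and be independent at every $t\in(0,\tau)$.
Let $\zeta^0$ and $\zeta^1$ belong to their span, with
$\zeta^0\cdot\dot\zeta^0=0$ at $t=0$ and $\zeta^1\cdot\dot\zeta^1=0$ at $t=\tau$.
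Then $\cQ(\zeta)\ge0$ for every $\zeta\in H^1$ such that
$\zeta(0)\in\R\zeta^0(0)$ and $\zeta(\tau)\in\R\zeta^1(\tau)$.
\end{lemma}

\begin{proof}
By density we may assume that $\zeta$ is a constant multiple of $\zeta^0$ near
$0$, and of $\zeta^1$ near $\tau$. Let $Z$ be the matrix formed by the two
solutions, and write $\zeta=Z\xi$. Since $Z^T\dot Z$ is symmetric, the integrand
of $\cQ$ equals $|Z\dot\xi|^2+\frac d{dt}(\zeta\cdot\dot Z\xi)$. The boundary
terms vanish.
\end{proof}

Let $\mathcal H^{\pm\pm}$ be the space of $\zeta\in H^1$ with
$\zeta(0)\in V_0^\pm$ and $\zeta(\tau)\in V_1^\pm$. The first sign refers to
$t=0$ and the second to $t=\tau$.

\begin{lemma}\label{compare}
(a) If $\zeta\in\mathcal H^{++}$ and $\zeta(0)\neq0$, then $\cQ(\zeta)>0$.

(b) There is $\zeta\in\mathcal H^{+-}$ with $\cQ(\zeta)<0$.
\end{lemma}

\begin{proof}
Lemma \ref{jacobi}, for the pair $X,Y$ and $\zeta^0=\zeta^1=X$, shows that
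$\cQ\ge0$ on $\mathcal H^{-+}$. Given $\zeta=(d,e)$ in $\mathcal H^{++}$ or in
$\mathcal H^{-+}$, define $\tilde\zeta\in\mathcal H^{-+}$ by
\[
\tilde d(t)=\int_t^\tau|\dot d|,\qquad
\tilde e(t)=\tfrac32\tilde d(0)+\int_0^t|\dot e| .
\]
The kinetic terms of $\cQ$ do not change. For both kinds of $\zeta$ we have
$d(\tau)=0$, $|e(0)|\le\frac32|d(0)|$ and $|e(0)-\frac12d(0)|=|d(0)|$. Therefore
$|d|\le\tilde d$ and $|e|\le\tilde e$, and so
\begin{equation}\label{plus}
|e+\tfrac12d|\le\tilde e+\tfrac12\tilde d .
\end{equation}
Moreover
\[
|e-\tfrac12d|\le\tilde d(0)+\int_0^t\big(|\dot e|+\tfrac12|\dot d|\big)
=\tilde e-\tfrac12\tilde d .
\]
Hence $\cQ(\zeta)\ge\cQ(\tilde\zeta)\ge0$. In case (a), the two sides of
\eqref{plus} at $t=0$ are $0$ and $2\tilde d(0)>0$. So
$\cQ(\zeta)>\cQ(\tilde\zeta)$, which proves (a).

Now take $\zeta=X\in\mathcal H^{-+}$. Since $\cQ(X)=0$, equality holds
throughout, and $|d|=\tilde d$ is non-increasing. Thus $d=x_3-x_2$ does not
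change sign. It is negative at $t=0$, so $x_2\ge x_3\ge0$ on $[0,\tau]$. By
\eqref{signs} we also have $|y_2|=y_1+y_3\ge|y_3|$. It follows that
\[
r_{12}^2-r_{13}^2=3(|q_2|^2-|q_3|^2)\ge0,\qquad\text{that is,}\qquad
w_{13}\ge w_{12}.
\]

Finally let $(d,e)$ be the coordinates of $Y$. Then $d>0$, $e\ge0$,
$e(0)=\frac32d(0)$ and $e(\tau)=0$. The function $\zeta=(-d-2d(0),\,e)$ belongs
to $\mathcal H^{+-}$ and has the same kinetic terms as $Y$. The expression
subtracted from them in $\cQ$ is
\[
w_{23}d^2+(w_{13}+w_{12})(e^2+\tfrac14d^2)-(w_{13}-w_{12})\,de .
\]
It increases strictly when $d$ is replaced by $-d-2d(0)$. Hence
$\cQ(\zeta)<\cQ(Y)=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{drift}]
The $\cR_0$-odd solutions are spanned by $X$ and $Y$. So there are unique
$\cR_0$-even solutions $u$ and $v$ with
\[
[X,u]=0,\quad[Y,u]=1,\qquad[X,v]=1,\quad[Y,v]=0 .
\]
We have $u(0)\in V_0^+$ and $\dot u(0)\in V_0^-$. If $u(0)=0$, then $[X,u]=0$
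would force $\dot u(0)=0$, which is impossible. Thus $u(0)$ spans $V_0^+$, and
in the same way so does $v(0)$.

For $0<t\le\tau$ express $u(t)$ and $v(t)$ in the basis $X(t),Y(t)$. Let $a(t)$
be the $Y$-coordinate of $u$, and $b(t)$ the $X$-coordinate of $v$. The bracket
relations form a linear system for the derivatives of the coordinates, and its
matrix is the Gram matrix of $X,Y$. Solving it gives
\[
\dot a=\frac{|X|^2}{\Delta^2},\qquad\dot b=\frac{|Y|^2}{\Delta^2},\qquad
\Delta^2=|X|^2|Y|^2-(X\cdot Y)^2 .
\]
Since $\Delta=O(t)$ as $t\to0$, both $a$ and $b$ are strictly increasing and tend
to $-\infty$ at $0$.

The solutions with zero bracket with $X$ are the sums of an $\cR_1$-even solution
and a multiple of $Y$. Evaluating at $\tau$, we see that $u-a(\tau)Y$ is
$\cR_1$-even. Similarly $v-b(\tau)X$ is $\cR_1$-odd. Therefore
\[
\cR_0\cR_1u=u+2a(\tau)Y,\qquad-\cR_0\cR_1v=v+2b(\tau)X .
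\]
As $\cR_0\cR_1Y=Y$ and $-\cR_0\cR_1X=X$, six iterations give
\[
u(t+T)=u(t)+12a(\tau)Y(t),\qquad v(t+T)=v(t)+12b(\tau)X(t).
\]
The solutions $u$ and $-v$ have $\delta M=(1,0)$ and $\delta M=(0,1)$. By
\eqref{theta}, $\Theta=\diag(12a(\tau),12b(\tau))$.

Suppose that $a(\tau)\ge0$. Then $a(t_1)=0$ for some $t_1\in(0,\tau]$, so
$u(t_1)=cX(t_1)$ for some $c$. Let $\zeta$ equal $u$ on $[0,t_1]$ and $cX$ on
$[t_1,\tau]$. Then $\zeta\in\mathcal H^{++}$, $\zeta(0)\ne0$ and
\[
\cQ(\zeta)=(u\cdot\dot u-c^2X\cdot\dot X)(t_1)=c\,[X,u]=0 .
\]
This contradicts Lemma \ref{compare}(a). Hence $A<0$.

Suppose that $b(\tau)\le0$. Then $b<0$ on $(0,\tau)$, so $v$ and $Y$ are
independent there. Lemma \ref{jacobi}, with $\zeta^0=v$ and $\zeta^1=Y$, gives
$\cQ\ge0$ on $\mathcal H^{+-}$. This contradicts Lemma \ref{compare}(b). Hence
$B>0$.
\end{proof}

\subsection{Stability of the Eight and of its continuation to unequal masses}

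\begin{proof}[Proof of Theorem \ref{main}]
By (E2), up to signs and integers,
\[
0.008<\alpha_1<0.009,\qquad0.298<\alpha_2<0.299 .
\]
For $1\le|k_2|\le4$ the distance from $k_2\alpha_2$ to $\Z$ exceeds $0.1$. For
$1\le|k_1|\le4$ we have $0<|k_1\alpha_1|<0.04$. This proves (H1). Condition (H2)
is contained in (E2), and (H3) follows from Theorem \ref{drift}. By Theorem
\ref{crit} the Eight is KAM stable in space.

Now let the masses vary. We use $q_1-q_3$, $q_2-q_3$ and their conjugate momenta,
so that the phase space and the action of $O(3)$ do not depend on the masses. On
the reduced planar level $H=h_0$, $\bM=0$, consider the Poincar\'e map over half
a period, followed by $R$. For equal masses its square is $\cP$, so $1$ is not an
eigenvalue at the fixed point. The fixed point therefore continues to all nearby
masses $m$.

We obtain a planar solution with zero angular momentum such that
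$\gamma_m(t+T_m/2)=R_m\gamma_m(t)$. On the plane, $R_m$ is the composition of a
reflection with a small rotation, so it is again a reflection. After a small
rotation of the axes, $\gamma_m$ is mirror periodic. The eigenvalues, the torsion
matrix and the drift matrix depend continuously on $m$. Hence (H1)--(H3) persist,
and Theorem \ref{crit} applies to $\gamma_m$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{dens}]
Let $\mathcal N$ be the set of points that lie on no KAM torus. Apply Theorem
\ref{main} with radius $2r$ and integrate over the levels that meet $\cU_r$. This
gives $|\mathcal N\cap\cU_r|=o(|\cU_{2r}|)=o(r^8)$.

The set $\mathcal N$ is invariant under rotations and under the flow, and both
preserve volume. A ball $\mathcal B_r$ of radius $r$ centred on $\cO$ has at
least $cr^{-4}$ disjoint images in $\cU_{Cr}$ under rotations and the flow for
bounded times. Therefore $|\mathcal N\cap\mathcal B_r|=o(r^{12})$.
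\end{proof}

\end{document}
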